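# Distortion 2 Is Impossible Beyond the Line: Randomized Metric Distortion in Spatial Models and with Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

In metric voting, an algorithm sees only the voters' rankings and must choose a candidate whose average distance to the voters is small. Two candidates already force every randomized algorithm to have distortion at least 2. Goel, Krishnaswamy, and Munagala conjectured that 2 is achievable. This is true on the line and false in general metric spaces, but the known counterexamples give no bound for Euclidean space, the standard spatial model of voting.

We show that the conjecture fails as soon as the space has a second dimension. On a single-peaked election with three candidates, every lottery has distortion above 2.0014 in the Euclidean plane. On another such election, every lottery has distortion above 2.0001 in every normed space of dimension at least two.

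We then study randomized algorithms with predictions. In general metrics, a prediction of the optimal candidate is exactly as useful as a prediction of the whole metric, at every robustness level. On a line with known candidate order, we determine the optimal trade-off between robustness and consistency. In general metrics, we prove that this trade-off is unattainable for robustness up to 2.15. The optimal randomized distortion remains open, both in the plane and in general.

## 1 Introduction

In the metric distortion problem, voters and candidates occupy unknown points of a metric space, and each voter ranks the candidates from nearest to farthest. An algorithm reads the rankings and selects a candidate, possibly at random. Its *distortion* is the worst-case ratio between the expected social cost of its choice and the smallest social cost of any candidate.

For deterministic algorithms the optimal distortion is 3 [1, 11]. The lower bound uses two candidates on a line, so restricting the geometry does not change the answer. For randomized algorithms the same example gives a lower bound of 2 [2, 9], which Goel, Krishnaswamy, and Munagala [12] conjectured to be tight. Charikar and Ramakrishnan [5] and Pulyassary and Swamy [16] refuted the conjecture. The optimum for general metrics is now known to lie between 2.1126 [5] and 2.1248 [4].

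The model comes from spatial theories of voting [8], in which positions are points of a low-dimensional Euclidean space. The counterexamples above use non-Euclidean metrics, while distortion 2 is achievable on the line [9]. This leaves the conjecture open in the setting that motivated the model. To our knowledge, no lower bound above 2 was known in any Euclidean dimension.

**Learning-augmented framework.** Berger, Feldman, Gkatzelis, and Tan [3] gave the algorithm an untrusted prediction. An algorithm is *$\gamma$-consistent* if its distortion is at most $\gamma$ when the prediction is correct, and *$\beta$-robust* if its distortion is always at most $\beta$. They proved that the optimal deterministic trade-off is $(\beta-1)(\gamma-1)=4$. It is already forced by two candidates, and predicting the optimal candidate suffices to attain it. They asked what randomization can achieve. Here too it is natural to ask whether two candidates are the worst case.

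### 1.1 Our Results

Our main result refutes the conjecture in every spatial model other than the line.

**Theorem.** Every randomized algorithm has distortion greater than $2.0014$ in the Euclidean plane, and greater than $2.0001$ in every normed space of dimension at least two. Both bounds hold for three candidates and single-peaked preferences.

The constants are small, and the content of the theorem is qualitative. When distances have no ties, distortion 2 is achievable in $\mathbb R^k$ if and only if $k=1$ (Corollary 4.5).

The proof uses two large opposing groups of voters and a small centrist group, with share $t$. Placements on a line force the centrist candidate to receive probability $2t$, up to an error of order $t^2$. Moving that candidate off the line lowers the largest permissible probability by an amount of order $t$. For small $t$, no probability meets both requirements.

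Our remaining results concern predictions.

**Theorem.**
1. In general metrics, a pair $(\beta,\gamma)$ is achievable with a prediction of the optimal candidate if and only if it is achievable with a prediction of the whole metric.
2. On a line with known candidate order, the optimal randomized trade-off is $(\beta-1)(\gamma-1)=1$ for every $\beta\ge2$.
3. In general metrics, every randomized algorithm satisfies
$$0.6233\,(\beta-1)+0.1798\,(\gamma-1)\ge0.877.$$
In particular, the trade-off in part 2 is unattainable for $2\le\beta\le2.15$.

**What is not resolved.** These results fall short of the central goal in this area, which is to determine the optimal randomized distortion. We do not narrow the interval $[2.1126,\,2.1248]$ for general metrics, and we do not determine the general trade-off with predictions.

### 1.2 Related Work

**Deterministic metric distortion.** Anshelevich et al. [1] introduced the problem and proved the lower bound of 3. Gkatzelis, Halpern, and Shah [11] matched it. Kizilkaya and Kempe [14] later obtained the same guarantee with a simple veto rule.

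**Metric distortion with randomized algorithms.** Charikar, Ramakrishnan, Wang, and Wu [6] gave the first upper bound that is a constant below 3. It was improved to $5/2$ by Frank [10] and Ye [18], to $2.1441$ by Shah [17], and to $2.1248$ by Cai et al. [4].

The closest lower bounds are those of Charikar and Ramakrishnan [5]. They obtain about $2.026$ with three candidates, and $2.1126$ as the number of candidates grows. Our three-candidate election follows their pattern of two large groups and one small group. The new ingredient is a placement that fits in any normed plane. Theorem 4.3 adapts their metrics and their weighting argument to predictions.

**The line.** Feldman, Fiat, and Golomb [9] achieve distortion 2 on the line by choosing the favorite candidate of a voter at a random percentile. Our algorithm on the line has the same form, with a bias toward the prediction.

**Learning-augmented framework.** The notions of consistency and robustness are due to Lykouris and Vassilvitskii [15]. In metric distortion, Berger et al. [3] treat deterministic voting, and Hastings and Richter [13] treat matching on the line.

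## 2 Model and Preliminaries

Let $V$ be a finite set of voters and $C$ a finite set of candidates. A *placement* $d$ assigns each of them a point in a metric space, and several may share a point. The social cost of a candidate $j$ is
$$\mathsf{SC}(j,d)=\frac1{|V|}\sum_{v\in V}d(v,j).$$
For a lottery $p\in\Delta(C)$, let $\mathsf{SC}(p,d)=\sum_jp_j\,\mathsf{SC}(j,d)$. We omit $d$ when it is clear from the context.

**Preference profile.** A profile $\sigma$ gives each voter $v$ a strict ranking $\succ_v$ of $C$. A placement is *aligned* with $\sigma$, written $d\triangleright\sigma$, if $j\succ_vj'$ implies $d(v,j)\le d(v,j')$. As usual, ties in distance may be broken arbitrarily.

**Metric distortion.** An algorithm maps each profile to a lottery. A lottery $p$ has distortion at most $D$ on $\sigma$ in a space $X$ if
$$\mathsf{SC}(p,d)\le D\min_j\mathsf{SC}(j,d)$$
for every placement $d\triangleright\sigma$ in $X$. In that case, for every such $d$ and every candidate $o$,
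$$\sum_jp_j\big(\mathsf{SC}(j,d)-\mathsf{SC}(o,d)\big)\le(D-1)\,\mathsf{SC}(o,d).\tag{1}$$
We refer to *general metrics* when $X$ is unrestricted.

**Predictions.** A *candidate prediction* $\hat c$ is correct if $\hat c$ minimizes the social cost. A *full-metric prediction* $\hat d$ is correct if it equals the true distances. Consistency is the distortion guaranteed under correct predictions. Robustness is the distortion guaranteed under arbitrary predictions.

## 3 Distortion Lower Bounds in Normed Spaces

For rational $t\in(0,1/4)$, let $\sigma_t$ be the following profile on candidates $a,b,c$. It is single-peaked on the axis $a,c,b$.

| Group | Share | Ranking |
|---|---|---|
| $V_a$ | $1/2-t$ | $a\succ c\succ b$ |
| $V_c$ | $t$ | $c\succ a\succ b$ |
| $V_b$ | $1/2$ | $b\succ c\succ a$ |

Section 3.1 derives two constraints from collinear placements. Sections 3.2 and 3.3 each add a non-collinear placement and combine the three constraints.

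### 3.1 Constraints from the Line

**Lemma 3.1.** Let $X$ be a normed space of dimension at least one, and let $\delta\ge0$. If $p$ has distortion at most $2+\delta$ on $\sigma_t$ in $X$, then for some $s\ge0$,
$$p_b=\frac{1-\delta}{2}+s\qquad\text{and}\qquad p_c\ge\frac{2t-\delta(1-2t)-2ts}{1+2t}.$$

*Proof.* The space $X$ contains an isometric copy of $\mathbb R$, and we use two placements on it.

In the first, $b$ and $V_b$ are at $0$, the groups $V_a$ and $V_c$ are at $1$, and $a$ and $c$ are at $2$. This placement is aligned with $\sigma_t$. It has $\mathsf{SC}(b)=1/2$ and $\mathsf{SC}(a)=\mathsf{SC}(c)=3/2$. Inequality (1) with $o=b$ gives $1-p_b\le(1+\delta)/2$, which is the first claim.

In the second, $a$ is at $-2$, $V_a$ is at $-1$, $c$ and $V_c$ are at $0$, $V_b$ is at $1$, and $b$ is at $2$. This placement is also aligned with $\sigma_t$, and
$$\mathsf{SC}(c)=1-t,\qquad\mathsf{SC}(a)=2+t,\qquad\mathsf{SC}(b)=2-t.$$
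Inequality (1) with $o=c$ gives $(1+2t)p_a+p_b\le(1+\delta)(1-t)$. Since $p_c=1-p_a-p_b$,
$$(1+2t)p_c\ \ge\ 1+2t-(1+\delta)(1-t)-2tp_b\ =\ 2t-\delta(1-2t)-2ts.\qquad\blacksquare$$

### 3.2 The Euclidean Plane

**Theorem 3.2.** On $\sigma_{1/50}$, every lottery has distortion in the Euclidean plane at least
$$2+\frac{7}{4913+26\sqrt{10}}\ >\ 2.0014.$$

*Proof.* Suppose $p$ has distortion at most $2+\delta$, where $\delta\ge0$. Place the candidates at
$$a=(0,0),\qquad c=(6,0),\qquad b=(6,8),$$
and place the voters as follows.

| Group | Voters (of 50) | Position | Distance to $a$ | Distance to $c$ | Distance to $b$ |
|---|---|---|---|---|---|
| $V_a$ | 24 | $(0,0)$ | $0$ | $6$ | $10$ |
| $V_c$ | 1 | $(3,-1)$ | $\sqrt{10}$ | $\sqrt{10}$ | $3\sqrt{10}$ |
| $V_b$ | 25 | $(3,4)$ | $5$ | $5$ | $5$ |

The placement is aligned with $\sigma_{1/50}$. The total distance to $a$ is $125+\sqrt{10}$. The total distances to $c$ and $b$ exceed it by $144$ and $240+2\sqrt{10}$, respectively. Inequality (1) with $o=a$ therefore gives
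$$144\,p_c+\big(240+2\sqrt{10}\big)p_b\le(1+\delta)\big(125+\sqrt{10}\big).$$

By Lemma 3.1, $p_b=(1-\delta)/2+s$ and $p_c\ge(1-24\delta-s)/26$ for some $s\ge0$. After substitution, the coefficient of $s$ on the left is $240+2\sqrt{10}-144/26>0$, so we may drop $s$. This leaves
$$\frac{72}{13}(1-24\delta)+\big(120+\sqrt{10}\big)(1-\delta)\le(1+\delta)\big(125+\sqrt{10}\big).$$
Multiplying by 13 and rearranging gives $7\le\big(4913+26\sqrt{10}\big)\delta$. $\blacksquare$

**Observation 3.3.** Theorem 3.2 also holds if no voter may be equidistant from two candidates.

*Proof.* Inequality (1) is preserved under limits, so it suffices to approximate each of the three placements by aligned placements without ties.

In the placement of Theorem 3.2, the candidates are not collinear. Each ranking therefore corresponds to a nonempty open sector around their circumcenter. Every voter lies in the closure of the sector for her ranking, and can be moved slightly into it.

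In the second placement of Lemma 3.1, move $V_a$ and $V_c$ slightly to the left and $V_b$ slightly to the right.

In the first placement of Lemma 3.1, take a small $\tau>0$. Put $b$ and $V_b$ at $(0,0)$, $c$ at $(2,0)$, $a$ at $(2,\tau)$, $V_c$ at $(1+\tau,0)$, and $V_a$ at $(1+\tau,\tau)$. $\blacksquare$

### 3.3 General Norms

For unit vectors $u$ and $v$, the triangle inequality gives $\|u+v\|+\|3u-v\|\ge4$. On a line, equality always holds. We first show that every second dimension produces a fixed amount of slack.

**Lemma 3.4.** Every normed space of dimension at least two contains unit vectors $u,v$ with
$$\|u+v\|+\|3u-v\|\ge\frac{13}{3}.$$

*Proof.* Work in a two-dimensional subspace. As in the proof of Auerbach's lemma, choose unit vectors $e_1,e_2$ that maximize $|\det(e_1,e_2)|$. Maximality implies
$$\|\xi e_1+\zeta e_2\|\ge\max\{|\xi|,|\zeta|\}\qquad\text{for all real }\xi,\zeta.\tag{2}$$
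Let $r=\|e_1+e_2\|$ and $r'=\|e_1-e_2\|$. Replacing $e_2$ by $-e_2$ if necessary, assume $r\ge r'$.

If $r\ge4/3$, take $u=e_1$ and $v=e_2$. By (2), $\|3u-v\|\ge3$, so the sum is at least $13/3$.

If $r<4/3$, take $u=(e_1+e_2)/r$ and $v=(e_1-e_2)/r'$. The first coordinate of $u+v$ is $1/r+1/r'>3/2$. The second coordinate of $3u-v$ is $3/r+1/r'>3$. By (2), the sum exceeds $9/2$. $\blacksquare$

**Theorem 3.5.** In every normed space of dimension at least two, every lottery has distortion greater than $2.0001$ on $\sigma_{1/200}$.

*Proof.* Let $t=1/200$, and suppose $p$ has distortion at most $2+\delta$, where $\delta\ge0$. Take $u,v$ from Lemma 3.4, and set
$$x=\|u+v\|,\qquad y=\tfrac12\|3u-v\|.$$
Then $x\le2$, $y\ge1$, and $y\ge13/6-x/2$.

Place the candidates at $a=-u$, $b=u$, and $c=v$. Place the voters as follows.

| Group | Position | Distance to $a$ | Distance to $c$ | Distance to $b$ |
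|---|---|---|---|---|
| $V_a$ | $-u$ | $0$ | $x$ | $2$ |
| $V_c$ | $(v-u)/2$ | $x/2$ | $x/2$ | $y$ |
| $V_b$ | $0$ | $1$ | $1$ | $1$ |

Since $x\le2$ and $x/2\le1\le y$, the placement is aligned with $\sigma_t$. Its costs satisfy
$$\mathsf{SC}(a)=\frac{1+tx}{2},\qquad \mathsf{SC}(c)-\mathsf{SC}(a)=\frac{(1-2t)x}{2},$$
$$\mathsf{SC}(b)-\mathsf{SC}(a)=1-2t+t\Big(y-\frac x2\Big)\ge1+\frac t6-tx.$$
Inequality (1) with $o=a$ gives
$$\frac{(1-2t)x}{2}\,p_c+\Big(1+\frac t6-tx\Big)p_b\le\frac{(1+\delta)(1+tx)}{2}.$$

Substitute the bounds from Lemma 3.1. The coefficient of $s$ on the left is at least $1-2tx\ge1-4t>0$, so we may drop $s$. Expanding the remaining terms yields
$$\frac{t}{12}-\frac{4t^2x}{1+2t}\ \le\ \delta\left(1+\frac t{12}+\frac{x(1-2t)^2}{2(1+2t)}\right).$$
Because $x\le2$, the left side is at least $t/12-8t^2$. The factor multiplying $\delta$ is at most $1+t/12+(1-2t)\le2$. Hence
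$$\delta\ge\frac12\left(\frac1{2400}-\frac1{5000}\right)=\frac{13}{120000}>10^{-4}.\qquad\blacksquare$$

## 4 Distortion with Predictions

We first compare the two kinds of prediction. We then prove two impossibility results, and finally give an algorithm that matches the first of them on the line.

### 4.1 Candidate Predictions and Full-Metric Predictions

Berger et al. [3] showed that the two kinds of prediction give the same deterministic trade-off by computing that trade-off. For randomized algorithms, the equivalence follows from convexity, without computing it.

**Theorem 4.1.** In general metrics, a $\beta$-robust and $\gamma$-consistent algorithm with candidate predictions exists if and only if one with full-metric predictions exists.

*Proof.* A full-metric prediction identifies an optimal candidate, which proves one direction.

For the other direction, assume that an algorithm with full-metric predictions achieves $(\beta,\gamma)$. Fix a profile $\sigma$ and a candidate $\hat c$. Let $P$ be the set of lotteries with distortion at most $\beta$ on $\sigma$. This set is nonempty, compact, and convex.

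Let $K$ be the set of pseudometrics on $V\cup C$ that are aligned with $\sigma$ and make $\hat c$ optimal. It is defined by linear inequalities, so it is convex. Define the bilinear function
$$f(p,d)=\mathsf{SC}(p,d)-\gamma\,\mathsf{SC}(\hat c,d).$$
For each $d\in K$, running the assumed algorithm with prediction $d$ gives some $p\in P$ with $f(p,d)\le0$.

For any $d_1,\dots,d_k\in K$, the minimax theorem now gives
$$\min_{p\in P}\ \max_i f(p,d_i)=\max_{d\in\operatorname{conv}\{d_1,\dots,d_k\}}\ \min_{p\in P}f(p,d)\le0.$$
Thus the closed sets $\{p\in P:f(p,d)\le0\}$, for $d\in K$, have the finite intersection property. By compactness they have a common point. Returning that lottery on input $(\sigma,\hat c)$ is $\beta$-robust and $\gamma$-consistent. $\blacksquare$

### 4.2 Impossibility Results

Both results below hold even with full-metric predictions. The first is the randomized form of the two-candidate argument in [3].

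**Proposition 4.2.** Every $\beta$-robust and $\gamma$-consistent algorithm satisfies $(\beta-1)(\gamma-1)\ge1$, even for two candidates at known positions on a line.

*Proof.* Place $\hat c$ at $0$ and $b$ at $2$. Let a rational share $w\in(0,1)$ of the voters prefer $\hat c$. Predict that these voters are at $0$ and the others are at $1$. Let $p$ be the algorithm's output.

If the prediction is correct, consistency gives
$$2w\,p_b\le(\gamma-1)(1-w).$$
If the two groups are instead at $1$ and $2$, robustness gives
$$2(1-w)\,p_{\hat c}\le(\beta-1)w.$$
With $r=w/(1-w)$, these inequalities imply $2\le(\gamma-1)/r+(\beta-1)r$. The infimum of the right side over positive rational $r$ is $2\sqrt{(\beta-1)(\gamma-1)}$. $\blacksquare$

**Theorem 4.3.** In general metrics, every $\beta$-robust and $\gamma$-consistent algorithm satisfies
$$0.6233\,(\beta-1)+0.1798\,(\gamma-1)\ge0.877.$$

*Proof.* The candidates are $\hat c,b,c$ and a set $D$ of $k$ further candidates. There are four groups of voters.

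| Share | Ranking |
|---|---|
| $0.20$ | $\hat c\succ D\succ c\succ b$ |
| $0.18$ | $\hat c\succ c\succ D\succ b$ |
| $0.41$ | $b\succ D\succ c\succ\hat c$ |
| $0.21$ | $c\succ D\succ b\succ\hat c$ |

Within each group, half of the voters rank $D$ in a fixed order and half rank it in the reverse order. Let $\pi_o$ be the share of voters who rank $o$ first. Let $s_{oj}$ be the share who prefer $o$ to $j$, with $s_{oo}=0$.

Following [5], define a placement $d_o$ for each candidate $o$:

- Distinct candidates are at distance 2 from each other.
- Voters who rank $o$ first are located at $o$.
- Every other voter is at distance 1 from $o$ and from the candidates she prefers to $o$, and at distance 3 from the rest.

These distances satisfy the triangle inequality, and shortest paths through candidates supply the distances between voters. The placement is aligned with the profile, and
$$\mathsf{SC}(o,d_o)=1-\pi_o,\qquad\mathsf{SC}(j,d_o)-\mathsf{SC}(o,d_o)=2s_{oj}.$$

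Give the algorithm the prediction $d_{\hat c}$, and let $p$ be its output. By (1),
$$2\sum_jp_js_{oj}\le\begin{cases}(\gamma-1)(1-\pi_o)&\text{if }o=\hat c,\\(\beta-1)(1-\pi_o)&\text{otherwise.}\end{cases}\tag{3}$$

Assign weights $q_{\hat c}=0.29$, $q_b=0.15$, $q_c=0.12$, and $q_o=0.44/k$ for each $o\in D$. The quantity $L_j=\sum_oq_os_{oj}$ is the average weight that a voter ranks above $j$. From the table,
$$\begin{aligned}
L_{\hat c}&=0.62\cdot0.71=0.4402,\\
L_b&=0.38\cdot0.85+0.21\cdot0.56=0.4406,\\
L_c&=0.20\cdot0.73+0.18\cdot0.29+0.41\cdot0.59=0.4401.
\end{aligned}$$
For $j\in D$,
$$L_j=0.20\cdot0.29+0.18\cdot0.41+0.41\cdot0.15+0.21\cdot0.12+0.22\Big(1-\frac1k\Big)=0.4385-\frac{0.22}{k}.$$
We also have
$$q_{\hat c}(1-\pi_{\hat c})=0.1798,\qquad\sum_{o\ne\hat c}q_o(1-\pi_o)=0.15\cdot0.59+0.12\cdot0.79+0.44=0.6233.$$

Summing (3) with weights $q_o$ gives
$$0.877-\frac{0.44}{k}\ \le\ 2\sum_jp_jL_j\ \le\ 0.1798\,(\gamma-1)+0.6233\,(\beta-1).$$
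Letting $k\to\infty$ proves the theorem. $\blacksquare$

To compare this with Proposition 4.2, put $\theta=\beta-1$ and $\gamma-1=1/\theta$. The function $0.6233\,\theta+0.1798/\theta$ is increasing for $\theta\ge1$ and is below $0.874$ at $\theta=1.15$. Hence the two-candidate trade-off is unattainable for $2\le\beta\le2.15$.

For example, an algorithm with the best known robustness, $2.1248$, cannot have consistency below $1.978$. Two candidates alone would give a bound of only about $1.889$.

### 4.3 An Optimal Algorithm on the Line

Suppose the candidates $c_1,\dots,c_m$ are known to lie on a line in this order, at unknown positions. Let $w_k$ be the share of voters whose favorite is among $c_1,\dots,c_k$, so that $w_0=0$ and $w_m=1$.

Fix $\theta\ge1$. Let $F(w)$ be the number
$$\ell(w)=\frac{(1+\theta)^2w-1}{2\theta}$$
truncated to $[0,1]$. Given the prediction $\hat c=c_h$, define
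$$P_k=\begin{cases}1-F(1-w_k)&\text{if }k<h,\\F(w_k)&\text{if }k\ge h.\end{cases}$$
The algorithm chooses $c_k$ with probability $P_k-P_{k-1}$.

This defines a lottery. First, $F(1)=1$, so $P_0=0$ and $P_m=1$. Second, $\theta\ge1$ gives $\ell(w)+\ell(1-w)\ge1$, and hence $F(w)+F(1-w)\ge1$. Since $F$ is nondecreasing, so is the sequence $P_k$.

In words, at every gap between consecutive candidates, the side containing $\hat c$ receives probability $F(w)$. Here $w$ is the share of voters whose favorite lies on that side.

**Theorem 4.4.** On the line, this algorithm is $(1+\theta)$-robust and $(1+1/\theta)$-consistent. By Proposition 4.2, this trade-off is optimal.

*Proof.* For every $w\in[0,1]$,
$$2w\big(1-F(w)\big)\le\frac{1-w}{\theta}\qquad\text{and}\qquad2(1-w)F(w)\le\theta w.\tag{4}$$
With $\ell$ in place of $F$, each inequality rearranges to $\big((1+\theta)w-1\big)^2\ge0$. Truncation to $[0,1]$ preserves both.

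Fix an aligned placement and an optimal candidate $o$. For each gap $e$ between consecutive candidates, define:

- $g_e$, its length;
- $u_e$, the share of voters whose favorite is on the same side of $e$ as $o$;
- $q_e$, the probability that the algorithm chooses a candidate on the other side.

If $g_e>0$, a voter whose favorite is on the other side lies at or beyond the midpoint of $e$, as seen from $o$. Her segment to $o$ therefore covers at least half of $e$. Summing over gaps,
$$\mathsf{SC}(o)\ge\frac12\sum_eg_e(1-u_e).$$

Now move a point from $o$ to the chosen candidate. Crossing $e$ does not increase its distance to any voter at or beyond the midpoint of $e$. It increases its distance to any other voter by at most $g_e$. Hence
$$\mathsf{SC}(p)-\mathsf{SC}(o)\le\sum_eg_eu_eq_e.$$

If $o$ and $\hat c$ are on the same side of $e$, then $q_e=1-F(u_e)$, and (4) gives $2u_eq_e\le(1-u_e)/\theta$. Otherwise $q_e=F(1-u_e)$, and (4) gives $2u_eq_e\le\theta(1-u_e)$.

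Since $\theta\ge1$, summing over gaps proves $\mathsf{SC}(p)-\mathsf{SC}(o)\le\theta\,\mathsf{SC}(o)$. If the prediction is correct, take $o=\hat c$. Only the first case then occurs, and the factor improves to $1/\theta$. $\blacksquare$

**Corollary 4.5.** Suppose no voter is equidistant from two candidates. An algorithm that sees only the rankings can achieve distortion 2 in Euclidean space $\mathbb R^k$ if and only if $k=1$.

*Proof.* For $k\ge2$, apply Theorem 3.2 and Observation 3.3.

For $k=1$, the number of candidate pairs on which two voters disagree equals the number of pairs whose midpoint lies between them. These counts determine the order of the distinct rankings along the line, up to reflection (see also [7]).

For $\theta=1$, the algorithm above ignores the prediction. It returns the favorite of the voter at a percentile drawn uniformly from $[1/4,3/4]$, and so needs only this order. By Theorem 4.4, its distortion is at most 2. $\blacksquare$

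## 5 Conclusion and Future Work

For deterministic algorithms, two candidates on a line determine both the optimal distortion and the optimal use of predictions. For randomized algorithms, they determine the answer on the line, but not the optimal distortion in any normed space of higher dimension. They also fail to determine the trade-off with predictions in general metrics when the robustness is close to its best possible value.

The optimal randomized distortion in Euclidean space lies between $2.0014$ and $2.1248$. We do not know whether it is strictly smaller than the optimum for general metrics, or whether it depends on the dimension beyond two. Tree metrics are another natural case, since our non-collinear placement relies on a strict triangle inequality that its analogue in a tree does not supply. Finally, the exact trade-off with predictions near the optimal robustness contains the general randomized distortion problem as its endpoint, and remains open.
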